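# The bicategorical Turaev–Viro state sum by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Galindo, Jaklitsch and Schweigert defined a state sum from the bicategory of spherical module categories over a spherical fusion category. They proved that it is independent of the skeleton and equals the Turaev–Viro invariant. We derive both statements from one identity. On the boundary of a neighbourhood of the 1-skeleton we draw a single graph that carries two labellings at once. Summing out either labelling leaves the state sum of the other.

## 1. The theorem and earlier work

Let $k$ be an algebraically closed field, $\mathcal A$ a spherical fusion category over $k$, and $M$ a closed oriented 3-manifold. A *skeleton* of $M$ [TV, §11.2] is a stratified 2-polyhedron $S\subset M$ without boundary whose complement is a disjoint union of open 3-balls, called *cells*. Its 2-dimensional strata, called *regions*, are oriented. Let $n$ be the number of cells.

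Let $I$ be the finite set of indecomposable spherical $\mathcal A$-module categories, one from each equivalence class. A labelling $\varphi$ of the cells by such module categories determines a number $Z(S,\varphi)$, recalled in (3) below. The state sum of [FGJS] is

$$
\mathrm{St}(M,S)=(|I|\dim\mathcal A)^{-n}\sum_{\varphi:\{\text{cells}\}\to I}Z(S,\varphi).
$$

This formula presupposes that $|I|\dim\mathcal A\ne0$ in $k$, which is automatic in characteristic zero.

**Theorem A** ([FGJS, Theorems 4.7 and 4.8]). *For every skeleton $S$ of $M$ we have $\mathrm{St}(M,S)=\mathrm{TV}_{\mathcal A}(M)$. In particular, $\mathrm{St}(M,S)$ does not depend on $S$.*

### Earlier proofs

The proof in [FGJS] has three stages. It develops a theory of twisted traces on bimodule categories. It checks invariance under the four primary moves on skeletons. It then passes to a triangulation and changes the labels one tetrahedron at a time. The last two stages use the equality of the global dimensions of all the categories $\mathrm{Fun}_{\mathcal A}(\mathcal M,\mathcal N)$.

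Several closely related results are known.

- Müger [Mü, §7], following ideas of Ocneanu, sketched a proof that $\mathrm{TV}$ is Morita invariant. He labels the vertices of a triangulation by the objects of a Morita context.
- Morita invariance also follows from the comparison with the surgery invariant of the Drinfeld centre [TV, Theorem 17.1], and from the alterfold field theory of Liu, Ming, Wang and Wu [LMWW, §6].
- Cui and Wang [CW] proved triangulation independence of a multi-fusion state sum. Walker [W] obtains state sums with labelled cells from a general construction of field theories.

### What is new

We give a direct proof of the following statement, which implies Theorem A.

**Theorem B.** *Let $\mathcal B$ be a pivotal bicategory satisfying conditions* (B1) *and* (B2) *of §2. For every skeleton $S$, the number $Z(S,\varphi)$ is the same for all labellings $\varphi$ of the cells by objects of $\mathcal B$.*

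The proof evaluates one finite sum in two orders. It keeps the polyhedron $S$ fixed, changes all labels at once, and allows a cell to be adjacent to itself. It does not require topological invariance of a many-object state sum, a field theory, or the Drinfeld centre. The equality of global dimensions is not an input: it is the case $S^2\subset S^3$ of Theorem B.

In that case the argument reduces to the familiar double count of fusion multiplicities (see [Mü, §5]). Evaluating diagrams on the boundary of a handlebody is an idea we take from [CGPT]. Loops labelled in a bimodule category are used to relate string-net models on surfaces in [LVSV].

From [FGJS] we use only definitions. Besides the constructions entering those definitions and elementary PL topology, we use three standard results.

1. Planar string diagrams in a pivotal bicategory have isotopy-invariant values [FSY, Proposition 2.2].
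2. If $\dim\mathcal A\neq0$, the module functors between two finite semisimple $\mathcal A$-module categories form a finite semisimple category. See [ENO, Theorem 2.16], and [DSPS, §§2.5–2.6] for positive characteristic.
3. The classical invariant is well defined: for $\mathcal A$ regarded as a one-object bicategory, $(\dim\mathcal A)^{-n}Z(S)$ is independent of $S$ [TV, Theorem 13.1]. This number is by definition $\mathrm{TV}_{\mathcal A}(M)$.

The proof of Theorem B uses only the first.

## 2. Diagrams and the state sum

Let $\mathcal B$ be a $k$-linear pivotal bicategory. We write $XY$ for the composite "first $X$, then $Y$" of 1-morphisms. We write $\otimes$ and $\circ$ for horizontal and vertical composition of 2-morphisms. We assume:

**(B1)** Every category $\mathcal B(i,j)$ is nonzero and finite semisimple, and every identity $1_i$ is simple.

**(B2)** For $X:i\to j$ and $f\in\mathrm{End}(X)$, the two closures of $f$, which lie in $\mathrm{End}(1_i)=k$ and $\mathrm{End}(1_j)=k$, are the same scalar $\mathrm{tr}f$.

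Put $d(X)=\mathrm{tr}(\mathrm{id}_X)=d(X^*)$. Sums over simple 1-morphisms run over representatives of the isomorphism classes.

A *diagram* on an oriented surface is an embedded graph, with circles allowed. Its faces are labelled by objects and its co-oriented edges by 1-morphisms. A vertex is labelled by an element of $\mathrm{Hom}(1,X_1\cdots X_m)$, where the $X_l$ are the edge labels around it, dualized according to co-orientation. The pivotal structure identifies the spaces obtained from different starting edges, and lets us bend legs between input and output.

A diagram on $S^2$ is evaluated by removing a point from one face. Moving that point across an edge exchanges the two closures of the endomorphism obtained by cutting the edge. By (B2), the value is independent of the point.

### Dual bases

For $H$ simple, composition $\mathrm{Hom}(Y,H)\times\mathrm{Hom}(H,Y)\to\mathrm{End}(H)=k$ is a perfect pairing, by semisimplicity. Take $H=1$ and $Y=XX^*$ with $X$ simple. Both spaces are then one-dimensional, spanned by evaluation and coevaluation. Hence

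$$d(X)\neq0\quad\text{for simple }X.$$

This argument applies to either closure of $\mathrm{id}_X$ and uses only (B1).

It follows that $(\beta,\alpha)\mapsto\mathrm{tr}(\beta\circ\alpha)$ is perfect too. When $\alpha$ runs through a basis of $\mathrm{Hom}(H,Y)$, let $\alpha^*$ denote the dual basis of $\mathrm{Hom}(Y,H)$. We need two standard identities.

First, let $f:Y\to Y'$, and let $\alpha$ and $\beta$ run through bases of $\mathrm{Hom}(1,Y)$ and $\mathrm{Hom}(1,Y')$. Then

$$
\sum_\alpha (f\circ\alpha)\otimes_k\alpha^*=\sum_\beta\beta\otimes_k(\beta^*\circ f),\tag{1}
$$

because both tensors represent the linear map $f\circ-$.

Second, for every 1-morphism $Y$,

$$
\sum_{H\text{ simple}}d(H)\sum_\alpha\alpha\circ\alpha^*=\mathrm{id}_Y,\tag{2}
$$

where $\alpha$ runs through a basis of $\mathrm{Hom}(H,Y)$. Indeed, $\alpha^*\circ\alpha'=\delta_{\alpha,\alpha'}\,d(H)^{-1}\mathrm{id}_H$, so (2) is the decomposition of $Y$ into simple summands.

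Suppose two vertices have mirror-image neighbourhoods. Joining their corresponding legs gives a diagram on $S^2$, and hence a pairing of their label spaces. This pairing is $\mathrm{tr}(\beta\circ\alpha)$, whichever legs we regard as inputs. So *labelling the two vertices by dual bases and summing* does not depend on a choice of distinguished leg.

### Diagrams on a handlebody

Let $N$ be an oriented handlebody, possibly disconnected, presented as a union of balls and 1-handles. Put $\Sigma=\partial N$, and fix a meridian circle around each 1-handle.

For a diagram $\Gamma$ on $\Sigma$ transverse to the meridians, define $\langle\Gamma\rangle\in k$ as follows. Cut $\Sigma$ along the meridians. Cap each new boundary circle with a disc containing one vertex, joined to the loose ends of $\Gamma$. Label the two vertices coming from each meridian by dual bases. Multiply the values of the resulting diagrams on spheres, and sum over the bases.

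**Lemma 1.** *The number $\langle\Gamma\rangle$ depends only on the isotopy class of $\Gamma$ in $\Sigma$. It respects every linear relation between diagrams in a disc of $\Sigma$ that holds in $\mathcal B$.*

*Proof.* During a generic isotopy, transversality fails finitely often, each time because one vertex, cup or cap crosses one meridian. Between these events, the diagrams on the spheres change by isotopy.

At such an event, take a thin annulus around the meridian and cut it open along an arc missing the diagram. The resulting rectangle contains a 2-morphism $f:Y\to Y'$. The values before and after the event are obtained by cutting $\Sigma$ along one or the other boundary circle of the annulus. They agree by (1).

For the second statement, isotope the disc off the meridians. The relation then takes place in one of the spheres. ∎

### The state sum

Given a skeleton $S$, let $N$ consist of small balls around its vertices and thin 1-handles along its edges. The orientations of $M$ and of a region $r$ determine a co-orientation of $r$. It points from a cell $c$ to a cell $c'$, and possibly $c=c'$.

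Let $\varphi$ label the cells by objects of $\mathcal B$. A choice of simple $H_r:\varphi(c)\to\varphi(c')$ for every region turns $S\cap\Sigma$ into a diagram on $\Sigma$. Define

$$
Z(S,\varphi)=\sum_{(H_r)}\ \prod_r d(H_r)^{\chi(r)}\ \langle S\cap\Sigma\rangle,\tag{3}
$$

where $\chi$ is the Euler characteristic.

Cutting and capping turns $S\cap\Sigma$ into the link graphs of the vertices of $S$. So $\langle S\cap\Sigma\rangle$ is the product of the values of these link graphs, contracted with dual bases along the edges of $S$. This is the weight used in [TV, §13.1] and [FGJS, §4.2].

## 3. Proof of Theorem B

### Step 1. We may assume that every region is a disc

Formula (3) still makes sense if we allow isolated vertices inside regions. Two refinements of the stratification leave each of its terms unchanged.

- *Add a vertex inside $r$.* This lowers $\chi(r)$ by one. It adds a sphere carrying one circle, of value $d(H_r)$.
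- *Add an edge along a non-separating arc in $r$ that ends at vertices.* This raises $\chi(r)$ by one. It inserts two bivalent vertices on strands labelled $H_r$. Their label spaces are $\mathrm{End}(H_r)$, with dual bases $\mathrm{id}$ and $d(H_r)^{-1}\mathrm{id}$. So the bracket is multiplied by $d(H_r)^{-1}$.

Add a vertex to every closed region. Each region is now the interior of a compact surface with nonempty boundary, and each boundary circle passes through a vertex. Successive non-separating arcs cut it into a disc.

### Step 2. A graph on $\Sigma$

Now $S\cap\Sigma$ consists of disjoint circles $\gamma_r$, one for each region. Cut $\Sigma$ along them, and let $P_c$ be the part lying in the cell $c$. Each $\gamma_r$ gives two boundary circles, which may belong to the same $P_c$.

*Each $P_c$ is a sphere with holes.* To see this, let $E_c$ be the part of $c$ outside an open regular neighbourhood of $S$. Its boundary is $P_c$ capped off by discs parallel to the regions. The compact 3-manifold $E_c$ is a deformation retract of the open ball $c$, so it is contractible. By Poincaré–Lefschetz duality, $\partial E_c$ is a 2-sphere.

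Divide each $\gamma_r$ by two points into arcs $\gamma_r^+$ and $\gamma_r^-$. Draw $P_c$ as a round sphere with its holes centred on the equator, the $+$ arcs to the north and the $-$ arcs to the south. The equator meets $P_c$ in disjoint arcs, which we call *seams*. They cut $P_c$ into two discs $P_c^+$ and $P_c^-$.

The circles $\gamma_r$ and all the seams form a graph $G$ on $\Sigma$. Its faces are the discs $P_c^\pm$. It has two 4-valent vertices on each $\gamma_r$, and no other vertices.

### Step 3. The double count

Let $\varphi^-$ and $\varphi^+$ be two labellings of the cells. By (B1), we can choose a simple $X_c:\varphi^-(c)\to\varphi^+(c)$ for each cell $c$. Label $G$ as follows:

- the face $P_c^\pm$ by $\varphi^\pm(c)$;
- every seam of $P_c$ by $X_c$;
- the arc $\gamma_r^\pm$ by a simple $H_r^\pm:\varphi^\pm(c)\to\varphi^\pm(c')$, where $r$ points from $c$ to $c'$.

Near $\gamma_r$ the diagram looks like this, with the left and right ends identified:

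```
               X_c             X_c
      P_c^-     |     P_c^+     |     P_c^-
                |               |
  ---- H^- -----o----- H^+ -----o----- H^- ----
                |               |
      P_c'^-    |     P_c'^+    |     P_c'^-
               X_c'            X_c'
```

The two vertices are mirror images. Label them by dual bases $\alpha_r,\alpha_r^*$, and put

$$
W=\sum_{(H_r^-),\,(H_r^+),\,(\alpha_r)}\ \prod_r d(H_r^-)\,d(H_r^+)\ \langle G\rangle .
$$

Fix the $H_r^-$ and carry out the other sums. In a thin disc around $\gamma_r^+$, the diagram is $\alpha_r\circ\alpha_r^*$, where $\alpha_r$ runs through a basis of

$$\mathrm{Hom}(H_r^+,\ X_c^*\,H_r^-\,X_{c'}).$$

These discs are pairwise disjoint, and $H_r^+$ and $\alpha_r$ occur nowhere else in the diagram. By (2) and Lemma 1, summing over them with weight $d(H_r^+)$ replaces this part of $G$ by the identity of $X_c^*H_r^-X_{c'}$:

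```
                |               |
                +----- X_c -----+
  -------------------- H^- --------------------
                +----- X_c' ----+
                |               |
```

The middle strand completes $\gamma_r^-$ to the circle $\gamma_r$, labelled $H_r^-$.

The outer strands run alongside the $+$ arcs. The boundary of $P_c^+$ consists alternately of seams and $+$ arcs. Therefore, in each $P_c$, the seams and the outer strands join into a single circle labelled $X_c$. This circle bounds a slightly shrunken copy of the disc $P_c^+$, which contains nothing else. By Lemma 1, we may erase it at the cost of a factor $d(X_c)$.

What remains is $S\cap\Sigma$, labelled by $\varphi^-$ and the $H_r^-$. Hence

$$W=\prod_c d(X_c)\cdot Z(S,\varphi^-).$$

The definition of $W$ is unchanged if we exchange $+$ with $-$ and replace each $X_c$ by $X_c^*$. Here we use that the sum over dual bases does not depend on a distinguished leg. Since $d(X_c^*)=d(X_c)$, we obtain

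$$
\prod_c d(X_c)\cdot Z(S,\varphi^-)\;=\;W\;=\;\prod_c d(X_c)\cdot Z(S,\varphi^+).
$$

Every $d(X_c)$ is nonzero, so $Z(S,\varphi^-)=Z(S,\varphi^+)$. ∎

## 4. Proof of Theorem A

Let $\mathcal B$ be the pivotal bicategory of indecomposable spherical $\mathcal A$-module categories, module functors and module natural transformations [FGJS′, §5]. We check (B1) and (B2), and that the traces in [FGJS] are those of §2.

### Condition (B1)

Pivotal module categories are exact, hence semisimple. So $\mathcal B(\mathcal M,\mathcal N)$ is finite semisimple by the second result quoted in §1. It is nonzero, since it contains $\underline{\mathrm{Hom}}(m,-)\triangleright m'$ for nonzero $m\in\mathcal M$ and $m'\in\mathcal N$. Identity functors are simple by indecomposability.

### Condition (B2)

In [FGJS], traces and sphericality are defined through Nakayama functors. In the semisimple case these definitions unwind as follows.

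The Nakayama functor $\mathbb N$ of a finite semisimple category is characterized by

$$\mathrm{Hom}(y,\mathbb Nx)\cong\mathrm{Hom}(x,y)^*.$$

The *twisted trace* $t(g)$ of $g:x\to\mathbb Nx$ is the value of the corresponding functional on $\mathrm{id}_x$. For a functor $F$ with iterated right adjoints $F^r$ and $F^{rr}$, the canonical isomorphism $F^{rr}\mathbb N\cong\mathbb NF$ of [FSS, Theorem 3.18] is given by

$$
\begin{aligned}
\mathrm{Hom}(y,F^{rr}\mathbb Nx)&\cong\mathrm{Hom}(F^ry,\mathbb Nx)\cong\mathrm{Hom}(x,F^ry)^*\\
&\cong\mathrm{Hom}(Fx,y)^*\cong\mathrm{Hom}(y,\mathbb NFx).
\end{aligned}\tag{4}
$$

For $X:i\to j$, take $x=1_i$ and $F=(-)X:\mathcal B(i,i)\to\mathcal B(i,j)$. Then $F^r=(-)X^*$ and $F^{rr}=(-)X^{**}$. We get the isomorphism

$$\nu:\mathbb N(1_i)\,X^{**}\to\mathbb N(X)$$

that relates $\mathbb N$ to the relative Serre functor, which here is the double dual ([FSS, Theorem 4.26], [FGJS′, Lemma 5.3]).

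Normalize $s:1_i\to\mathbb N(1_i)$ by $t(s)=1$, and let $p_X:X\to X^{**}$ be the pivotal structure. Put

$$\theta_X=\nu\circ(s\otimes p_X):X\to\mathbb N(X).$$

The mirror-image construction, with $F=X(-)$, gives $\nu'$ and $\theta'_X$.

The two traces of $f\in\mathrm{End}(X)$ in [FGJS, Definitions 3.11 and 3.17] are $t(\theta_X\circ f)$ and $t(\theta'_X\circ f)$. The Radford isomorphism is by definition $\nu'^{-1}\circ\nu$. Thus the bimodule category $\mathcal B(i,j)$ is spherical in the sense of [FGJS, Definition 2.14] exactly when $\theta=\theta'$.

**Lemma 2.** *The scalars $t(\theta_X\circ f)$ and $t(\theta'_X\circ f)$ are the two closures of $f$.*

*Proof.* Follow $s\otimes(p_X\circ f)$ through (4), with $y=X$. The first step turns it into $s\circ e$, where

$$e=\mathrm{ev}_{X^*}\circ\big((p_X\circ f)\otimes\mathrm{id}_{X^*}\big):XX^*\to1_i .$$

Since $t(s)=1$, the second step turns this into the functional $u\mapsto e\circ u$ on $\mathrm{Hom}(1_i,XX^*)$. In the third step, $\mathrm{id}_X$ corresponds to $u=\mathrm{coev}_X$. So $t(\theta_X\circ f)=e\circ\mathrm{coev}_X$, which is one closure of $f$. The other case is the mirror image. ∎

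By definition, a pivotal module category $\mathcal M$ is spherical when the bimodule category $\mathcal M\simeq\mathcal B(\mathcal A,\mathcal M)$ is spherical. So Lemma 2 gives (B2) for all 1-morphisms out of the regular module $\mathcal A$.

For a general $X:\mathcal M\to\mathcal N$ and $f\in\mathrm{End}(X)$, choose a simple $U:\mathcal A\to\mathcal M$. The two closures of $\mathrm{id}_U\otimes f$ agree, and each is $d(U)$ times the corresponding closure of $f$. Since $d(U)\ne0$, (B2) holds for $f$.

Lemma 2 also shows that the dimensions and trace pairings in [FGJS] are those of §2. Hence (3) is their sum over labellings of the regions.

### Conclusion

Let $\varphi_0$ label every cell by the regular module. The functor $a\mapsto-\otimes a$ identifies the spherical category $\mathcal A$ with $\mathcal B(\mathcal A,\mathcal A)$. As in [FGJS], orientation conventions are matched with those of [TV] through this identification. So $Z(S,\varphi_0)$ is the classical sum, and

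$$\mathrm{TV}_{\mathcal A}(M)=(\dim\mathcal A)^{-n}Z(S,\varphi_0).$$

By Theorem B, each of the $|I|^n$ summands in $\mathrm{St}(M,S)$ equals $Z(S,\varphi_0)$. Therefore

$$
\mathrm{St}(M,S)=(|I|\dim\mathcal A)^{-n}\,|I|^n\,Z(S,\varphi_0)=\mathrm{TV}_{\mathcal A}(M).\qquad∎
$$

## 5. Morita invariance

The main application in [FGJS] also follows directly from Theorem B.

**Corollary.** *Let $\mathcal A$ and $\mathcal A'$ be pivotal Morita equivalent spherical fusion categories, with $\dim\mathcal A\neq0$. Then $\dim\mathcal A'=\dim\mathcal A$ and $\mathrm{TV}_{\mathcal A'}=\mathrm{TV}_{\mathcal A}$.*

*Proof.* By definition, $\mathcal A'$ is pivotally equivalent to the category of module endofunctors of an indecomposable pivotal $\mathcal A$-module category $\mathcal M$. Let $\mathcal B$ now be the pivotal bicategory on the two objects $\mathcal A$ and $\mathcal M$. It satisfies (B1) as before.

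For simple $U:\mathcal A\to\mathcal M$, let $d_0(U)$ and $d_1(U)$ be the two closures of $\mathrm{id}_U$. Both are nonzero. For two such $U$ and $V$, sphericality of $\mathcal A$ applied to $UV^*$ gives

$$d_0(U)\,d_1(V)=d_1(U)\,d_0(V).$$

So the ratio $d_0/d_1$ is constant. Rescale the pivotal structure by $\lambda\in k^\times$ on $\mathcal B(\mathcal A,\mathcal M)$ and by $\lambda^{-1}$ on $\mathcal B(\mathcal M,\mathcal A)$. This leaves $\mathcal A$ and $\mathcal A'$ unchanged and multiplies the ratio by $\lambda^{\pm2}$. Choose $\lambda$ so that the ratio is $1$. Then (B2) holds for all simple 1-morphisms, and hence for all 1-morphisms.

Apply Theorem B to the two constant labellings. The skeleton $S^2\subset S^3$ gives $\dim\mathcal A=\dim\mathcal A'$. Any skeleton of $M$ then gives $\mathrm{TV}_{\mathcal A}(M)=\mathrm{TV}_{\mathcal A'}(M)$. ∎
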